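\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\e}{\mathrm{e}}

\title{Rigidity of thick branes in Rastall gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Thick branes generated by a scalar field in Rastall gravity are studied beyond linear order, for an arbitrary potential and any Rastall parameter $\lambda\neq0$. The field equations force the squared shear of the level sets of the scalar to be constant on each level set. At linear order, contrary to earlier reports, the tensor spectrum does not depend on $\lambda$, the flat and de Sitter branes keep their massless graviton, and there is no scalar Kaluza-Klein tower. At second order the massive gravitons are obstructed: on flat, de Sitter and anti-de Sitter branes alike, no localized wave packet of them extends to a solution. Without approximation, every static or time-symmetric solution whose shear decays along the brane is a warped product over a four-dimensional Einstein metric. As a consequence, a static body of finite size has no gravitational field on the flat brane. These restrictions do not weaken as $\lambda\to0$.
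\end{abstract}

\section{Introduction}

Our universe may be a wall in a spacetime of higher dimension \cite{RubShap}, and a warped bulk can bind a massless graviton to such a wall \cite{RS}. Smooth versions of this scenario, known as thick branes, are obtained by coupling gravity to a scalar field \cite{DeWolfe,Gremm,Csaki}. They have been constructed with de Sitter and anti-de Sitter geometry \cite{KKS,Wang,LGFL} and in many modified theories of gravity \cite{Review}. The usual test of such a model is linear: one asks whether the graviton zero mode is normalizable and whether any Kaluza-Klein (KK) mode is tachyonic.

Rastall's theory \cite{Rastall} replaces energy-momentum conservation by $\nabla^MT_{MN}=\lambda\nabla_NR$. It can be rewritten as Einstein's theory with a different energy-momentum tensor \cite{Visser}, but prescribing the form of $T_{MN}$ still has consequences. Fabris, Daouda and Piattella \cite{FDP} pointed out that a single scalar field must then obey an extra constraint, and showed that this excludes inhomogeneous scalar perturbations in cosmology. Bronnikov et al.\ \cite{BFPRS} found a similar absence of time-dependent spherical perturbations of static solutions.

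Thick branes in this theory were introduced by Zhong, Yang and Liu \cite{ZYL}. They obtained a tensor potential multiplied by $1-\frac{64}{3}\lambda$, concluded that the flat brane is unstable or fails to localize gravity, and derived bounds on $\lambda$ for curved branes when $|\lambda|\ll1$. From the same potential, Tan, Zhong and Guo \cite{TZG} found a long-lived graviton resonance for small positive $\lambda$. Recently Huang, Zhu and Sui \cite{HZS} computed scalar quasinormal modes and reported instabilities for several values of $\lambda$. All three analyses are linear.

In this work we start from the constraint of Ref.~\cite{FDP} and follow its consequences in the nonlinear theory. For every $\lambda\neq0$ and every potential we prove the following.
\begin{enumerate}
\item The tensor equation is that of general relativity, and the scalar KK tower is absent. The $\lambda$-dependent spectra of Refs.~\cite{ZYL,TZG,HZS} therefore do not belong to solutions of the full field equations.
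\item Localized wave packets of massive gravitons solve the linearized equations but cannot be continued to second order. This holds for all three types of maximally symmetric brane.
\item Static and time-symmetric solutions that approach a brane at large distance along it are exactly warped products. On the flat brane, a static body of finite size cannot produce a Newtonian potential.
\end{enumerate}
The second and third statements are our main results, and to our knowledge they are new. The second is a linearization instability. Unlike the classical examples \cite{BrillDeser,Moncrief}, it requires no compact spatial section.

Section 2 reduces the exact field equations and gives the backgrounds. Sections 3 and 4 treat first- and second-order perturbations. Section 5 contains the nonperturbative results, and Section 6 discusses their scope.

\section{The Model}

We use the conventions of Ref.~\cite{ZYL}: the gravitational constant is unity, $M,N$ are bulk indices and $\mu,\nu$ are brane indices. With $X=\partial^M\phi\,\partial_M\phi$, the field equation is
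\begin{equation}\label{field}
G_{MN}+\lambda Rg_{MN}=\partial_M\phi\,\partial_N\phi-g_{MN}\Big(\frac12X+V(\phi)\Big).
\end{equation}
It is equivalent to the pair
\begin{equation}\label{split}
(3-10\lambda)R=3X+10V,\qquad R_{MN}=\partial_M\phi\,\partial_N\phi+Fg_{MN},\quad F\equiv\frac{R-X}{5},
\end{equation}
and its divergence is
\begin{equation}\label{div}
(\nabla^2\phi-V_\phi)\,\partial_N\phi=\lambda\,\partial_NR .
\end{equation}
Throughout, the fields are smooth, $\lambda\neq0$, and $X>0$, as for a kink. No symmetry is assumed yet, and $\lambda=3/10$ is allowed.

Contracting Eq.~(\ref{div}) with a vector tangent to a level set of $\phi$ shows that $R$ is locally a function of $\phi$. By Eq.~(\ref{split}) so are $X$ and $F$; for $X$ this is the constraint of Ref.~\cite{FDP}. By Eq.~(\ref{div}) so is $\nabla^2\phi$. In geometric language, $\phi$ is an isoparametric function \cite{Cartan}.

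Take $\phi$ as the fifth coordinate and transport the $x^\mu$ along the normals of its level sets. With $dy=d\phi/\sqrt{X(\phi)}$, the metric becomes $dy^2+q_{\mu\nu}(x,y)dx^\mu dx^\nu$. Since $\nabla^2\phi=\phi_{yy}+K\phi_y$, the mean curvature $K=\partial_y\ln\sqrt{-q}$ depends only on $y$. Define $a=\e^A$ by $K=4\partial_yA$ and put $dz=dy/a$. Every solution then has the local form
\begin{equation}\label{metric}
ds^2=a^2(z)\big[\hat g_{\mu\nu}(x,z)dx^\mu dx^\nu+dz^2\big],\qquad \phi=\phi(z),
\end{equation}
with $\det\hat g$ independent of $z$. We call
\begin{equation}
\sigma^\mu{}_\nu=\tfrac12\hat g^{\mu\rho}\hat g'_{\rho\nu}
\end{equation}
the shear, where a prime denotes $\partial_z$. The trace-free part of the extrinsic curvature of the level sets is $\sigma/a$.

The Gauss-Codazzi relations give
\begin{equation}\label{ricci}
\begin{gathered}
a^2R^z{}_z=-4A''-\tr\sigma^2,\qquad R_{z\mu}=\hat D_\nu\sigma^\nu{}_\mu,\\
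a^2R^\mu{}_\nu=\hat R^\mu{}_\nu-(\sigma'+3A'\sigma)^\mu{}_\nu-(A''+3A'^2)\delta^\mu_\nu ,
\end{gathered}
\end{equation}
where hatted quantities are built from $\hat g$. Equation (\ref{split}) therefore implies
\begin{align}
\tr\sigma=0,\qquad \hat D_\nu\sigma^\nu{}_\mu&=0,\label{TT}\\
\tr\sigma^2&=s(z),\label{key}\\
\hat R^\mu{}_\nu&=\Lambda(z)\delta^\mu_\nu+(\sigma'+3A'\sigma)^\mu{}_\nu,\label{evol}
\end{align}
with $s=-4A''-\phi'^2-a^2F$ and $\Lambda=A''+3A'^2+a^2F$. Equation (\ref{key}) is the source of our main results. It says that a quadratic expression in the shear cannot vary along the brane.

The shear also obeys a wave equation. Since $\hat g'_{\mu\nu}=2\sigma_{\mu\nu}$ is transverse and traceless (TT), the variation formula for the Ricci tensor gives
\[
\partial_z\hat R^\mu{}_\nu=-\hat\Box\sigma^\mu{}_\nu-2\hat R^\mu{}_{\rho\nu\kappa}\sigma^{\rho\kappa}+\hat R^\mu{}_\rho\sigma^\rho{}_\nu-\sigma^\mu{}_\rho\hat R^\rho{}_\nu .
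\]
Differentiating Eq.~(\ref{evol}), we obtain
\begin{equation}\label{wave}
\big[\hat\Box\sigma+(\sigma'+3A'\sigma)'\big]^\mu{}_\nu+2\hat R^\mu{}_{\rho\nu\kappa}\sigma^{\rho\kappa}-\hat R^\mu{}_\rho\sigma^\rho{}_\nu+\sigma^\mu{}_\rho\hat R^\rho{}_\nu=-\Lambda'\delta^\mu_\nu .
\end{equation}
Its trace, combined with Eqs.~(\ref{key}) and (\ref{evol}), is
\begin{equation}\label{Lam}
4\Lambda'=-s'-6A's .
\end{equation}

When $s=0$, $\Lambda$ is therefore a constant. We write it as $3\epsilon k^2$ with $\epsilon=0,\pm1$. Then $a^2R=-8A''-12(A'^2-\epsilon k^2)$, and the remaining equations are
\begin{align}
\phi'^2&=3(A'^2-A''-\epsilon k^2),\label{bg1}\\
2a^2V&=-3(3-8\lambda)(A'^2-\epsilon k^2)-(3-16\lambda)A''.\label{bg2}
\end{align}
Conversely, Eqs.~(\ref{TT})--(\ref{evol}) with $s=0$ and $\Lambda=3\epsilon k^2$, together with Eqs.~(\ref{bg1}) and (\ref{bg2}), imply Eq.~(\ref{field}). The unperturbed branes have $\hat g=\gamma(x)$, the maximally symmetric metric of curvature $\epsilon k^2$.

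Equation (\ref{bg2}) differs from Eq.~(2.7) of Ref.~\cite{ZYL} by the sign of $\lambda$. The sign can be checked in AdS$_5$ of unit radius with constant $\phi$. There $G_{MN}=6g_{MN}$ and $R=-20$, so Eq.~(\ref{field}) requires $V=-6+20\lambda$. This agrees with Eq.~(\ref{bg2}) for $A=-\ln z$.

Our results hold for any solution of Eqs.~(\ref{bg1}) and (\ref{bg2}) with $\phi'\neq0$ on an open interval $I$. As examples we keep the three warp factors of Ref.~\cite{ZYL}.

\subsection{Case I: Flat Brane}
For $a=(1+\beta^2z^2)^{-1/2}$ one has $\phi=\sqrt3\arctan(\beta z)$ and
\begin{equation}
V=\frac{\beta^2}{4}\Big[(15-56\lambda)\cos\frac{2\phi}{\sqrt3}-3(3-8\lambda)\Big].
\end{equation}

\subsection{Case II: de Sitter Brane}
For $a=\operatorname{sech}^p(\beta z)$, with $0<p<1$ and $\beta=k/p$, one has $\phi=\phi_0\arcsin\tanh(\beta z)$, $\phi_0^2=3p(1-p)$, and
\begin{equation}
V=\tfrac12\beta^2p\,\big[3-16\lambda+3(3-8\lambda)p\big]\cos^{2(1-p)}(\phi/\phi_0).
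\end{equation}

\subsection{Case III: Anti-de Sitter Brane}
For $a=\cos^{-p}(\beta z)$, with $p>1$, $\beta=k/p$ and $|\beta z|<\pi/2$, one has $\phi=\phi_0\operatorname{arcsinh}\tan(\beta z)$, $\phi_0^2=3p(p-1)$, and
\begin{equation}
V=-\tfrac12\beta^2p\,\big[3-16\lambda+3(3-8\lambda)p\big]\cosh^{2(1-p)}(\phi/\phi_0).
\end{equation}

\section{Linear perturbation}

We now expand the metric and the scalar about a brane in a parameter $\alpha$. The reduction of Section 2 used only differentiation, integration in the fifth coordinate, and division by quantities that are nonzero on the background. It is therefore valid order by order in $\alpha$, for all $x$ and all $z\in I$.

Write $\hat g=\gamma+\alpha h+\dots$ and $\sigma=\alpha\sigma_1+\dots$, so that $\sigma_1=h'/2$. The shear vanishes on the background, hence $\sigma_1$ is gauge invariant. From now on $D_\mu$, $\Box$ and index contractions refer to $\gamma$.

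By Eq.~(\ref{TT}), $\sigma_1$ is TT for \emph{every} linear perturbation. By Eqs.~(\ref{key}) and (\ref{Lam}), $s$ and $\Lambda'$ vanish at first order. Equation (\ref{wave}) becomes $(\Box-2\epsilon k^2)\sigma_1+(\sigma_1'+3A'\sigma_1)'=0$. In terms of $\psi_{\mu\nu}=a^{3/2}\sigma_{1\mu\nu}$, it reads
\begin{equation}\label{lin}
(\Box-2\epsilon k^2)\psi_{\mu\nu}=L\psi_{\mu\nu},\qquad L=QQ^\dagger,\qquad Q=\partial_z-\tfrac32A',\quad Q^\dagger=-\partial_z-\tfrac32A'.
\end{equation}
We take $L$ and $Q^\dagger Q$ to be the Friedrichs extensions on $L^2(I)$; for $I=\mathbb R$ there is no other self-adjoint choice. Using Eq.~(\ref{bg1}),
\begin{equation}\label{gap}
L=-\partial_z^2+\tfrac94A'^2-\tfrac32A''=\big(\partial_z-\tfrac12A'\big)^\dagger\big(\partial_z-\tfrac12A'\big)+\tfrac23\phi'^2+2\epsilon k^2 .
\end{equation}
Thus $L\geq0$ and $L\geq2\epsilon k^2$, and $2\epsilon k^2$ is not an eigenvalue of $L$. For $\epsilon=1$ this is the Higuchi bound \cite{Higuchi}. Related bounds on the KK gap are given in Refs.~\cite{FK,LM}.

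If $\sigma_1=0$, then $h=h(x)$ solves the linearized four-dimensional Einstein equation, possibly with a shifted cosmological constant, and $\delta A$, $\delta\phi$ depend only on $z$. Apart from changes of the background, this is the graviton zero mode.

Suppose instead that $(\Box-2\epsilon k^2)\sigma_1=m^2\sigma_1$ with $m^2\neq0$, possibly complex. Then the TT tensor $h^T=-2m^{-2}(\sigma_1'+3A'\sigma_1)$ satisfies $h^{T\prime}=2\sigma_1$ and
\begin{equation}\label{tensor}
(\Box-2\epsilon k^2)h^T_{\mu\nu}+h^{T\prime\prime}_{\mu\nu}+3A'h^{T\prime}_{\mu\nu}=0,
\end{equation}
which is Eq.~(\ref{evol}) linearized for a TT perturbation. Every such mode is therefore a tensor mode plus a shear-free solution.

Equation (\ref{tensor}) contains no $\lambda$. With $h^T=a^{-3/2}t(z)e_{\mu\nu}(x)$ it gives $Q^\dagger Q\,t=m^2t$, as in general relativity \cite{DeWolfe,Csaki}. There are no normalizable tachyons, and the zero mode $t=a^{3/2}$ is normalizable whenever $\int a^3dz<\infty$.

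The disagreement with Ref.~\cite{ZYL} has a simple origin. Equation (3.3) of that paper contains the extra term
\[
8\lambda(3\epsilon k^2-3A'^2-2A'')h_{\mu\nu}=2\lambda a^2R\,h_{\mu\nu}.
\]
A background computed with the opposite sign of $\lambda$ leaves the remainder $2\lambda Rg_{MN}$ in Eq.~(\ref{field}), and the extra term is exactly the perturbation of this remainder. Reference \cite{TZG} uses the same equation.

For comparison with Ref.~\cite{HZS}, consider a scalar perturbation in the longitudinal gauge,
\[
ds^2=a^2\big[(1+2\Psi)\gamma_{\mu\nu}dx^\mu dx^\nu+(1+2\Phi)dz^2\big],\qquad \delta\phi=\phi'\chi .
\]
The shear is $(D_\mu D_\nu-\frac14\gamma_{\mu\nu}\Box)\chi$, with divergence $\frac34D_\nu(\Box+4\epsilon k^2)\chi$. The induced metric of a level set is $a^2(1+2\Psi-2A'\chi)\gamma$, and the change of $X$ on it is $2X(\chi'+A'\chi-\Phi)$. Equation (\ref{TT}), the trace of Eq.~(\ref{evol}) and the relation $X=X(\phi)$ then require
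\begin{equation}
(\Box+4\epsilon k^2)\chi,\qquad(\Box+4\epsilon k^2)(\Psi-A'\chi),\qquad\chi'+A'\chi-\Phi
\end{equation}
to be independent of $x$. For a mode on which $\Box$ has any eigenvalue other than $-4\epsilon k^2$, it follows that $\chi$, $\Psi$ and $\Phi$ are independent of $x$.

Hence there is no scalar tower, as one would expect from Refs.~\cite{FDP,BFPRS}. The master equation of Ref.~\cite{HZS} is a single equation extracted from an overdetermined system, and its modes with nonzero mass cannot satisfy the whole system.

The exceptional scalar with $\Box=-4\epsilon k^2$ has a shear with $m^2=2\epsilon k^2$, which is not normalizable by Eq.~(\ref{gap}). For a vector perturbation the shear is $D_{(\mu}v_{\nu)}$ with $D^\mu v_\mu=0$, and Eq.~(\ref{TT}) gives $(\Box+3\epsilon k^2)v_\mu=0$. This corresponds to $m^2=0$, which is not an eigenvalue of $L$ when $\epsilon\geq0$.

In the examples, the tensor spectra are thus the known ones \cite{Wang,LGFL,Review}, for all $\lambda$.

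\subsection{Case I: Flat Brane}
Here $\int a^3dz=2/\beta$, so the massless graviton is localized. The other modes form a continuum starting at $m^2=0$.

\subsection{Case II: de Sitter Brane}
The potential of $Q^\dagger Q$ is $\frac34p\beta^2[3p-(3p+2)\operatorname{sech}^2(\beta z)]$. Its bound states have $m_n^2=\beta^2n(3p-n)$ for integers $0\leq n<3p/2$, and the continuum starts at $9k^2/4$. The zero mode is always bound, and a massive bound state appears for $p>2/3$.

\subsection{Case III: Anti-de Sitter Brane}
The potential is $\frac34p\beta^2[(3p+2)\sec^2(\beta z)-3p]$, with $m_n^2=\beta^2n(n+3p)$ for $n\geq1$. There is no normalizable tensor zero mode. The vector with $\psi\propto a^{-3/2}$ does have normalizable shear. It is a Proca field of mass squared $6k^2$, so it is not tachyonic either.

\section{Second-order perturbation}

Linear theory thus finds no instability. However, Eq.~(\ref{key}) has not yet restricted the tensor modes. At order $\alpha^2$ it states that $\sigma_{1\mu\nu}\sigma_1^{\mu\nu}$ is independent of $x$. No second-order field appears in this condition, so no choice of second-order corrections can repair a violation of it.

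If $\psi$ is square integrable on the spatial slices, which have infinite volume along the brane, the only possible value is zero:
\begin{equation}\label{obs}
\psi_{\mu\nu}\psi^{\mu\nu}=0\quad\text{everywhere}.
\end{equation}
In Lorentzian signature this algebraic condition does not imply $\psi=0$. Indeed, the pp-waves of Chamblin and Gibbons \cite{CG},
\begin{equation}
\hat g=-2\,du\,dv+\e^{mx_1}f(z)\,du^2+dx_1^2+dx_2^2,\qquad f''+3A'f'+m^2f=0,
\end{equation}
have $\sigma^2=0$ as a matrix and solve Eqs.~(\ref{TT})--(\ref{evol}) exactly for any $\lambda$. They are massive modes that grow along the brane. Some localization condition is therefore necessary. With the conditions specified in the three cases below, we prove:

\medskip
\noindent\emph{For $\lambda\neq0$, a localized linear perturbation that extends to a solution of Eq.~(\ref{field}) through second order has $\psi=0$. It contains no massive graviton.}
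\medskip

\noindent No fall-off is imposed on the second-order fields.

\subsection{Case I: Flat Brane}

Let $\Omega=(-\partial_i\partial_i+L)^{1/2}$ on $L^2(\mathbb R^3\times I)$. By Eq.~(\ref{gap}), neither $L$ nor $\Omega$ has a kernel. We call the perturbation localized if
\begin{equation}
\psi_{\mu\nu}(t)=\e^{-i\Omega t}\psi^+_{\mu\nu}+\text{c.c.},\qquad \psi^+_{\mu\nu}\in L^2(\mathbb R^3\times I),
\end{equation}
that is, if $\psi$ and $\Omega^{-1}\partial_t\psi$ are square integrable. This includes every tensor perturbation whose components have finite energy, because $\psi=\frac12Q(a^{3/2}h^T)$ and $\Omega^{-1}Q$ is bounded.

Introduce the commuting self-adjoint operators $n_i=-i\partial_i\Omega^{-1}$, which satisfy
\[
1-n^2=L\,\Omega^{-2}\geq0 .
\]
Transversality holds separately for positive and negative frequencies, and gives $\psi^+_{0\nu}=-n_i\psi^+_{i\nu}$. Therefore
\begin{align}
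\langle\psi^{+\mu\nu},\psi^+_{\mu\nu}\rangle
&=\big\langle\psi^+_{ij},(\delta_{ik}-n_in_k)(\delta_{jl}-n_jn_l)\psi^+_{kl}\big\rangle\nonumber\\
&\geq\sum_{i,j}\big\|L\,\Omega^{-2}\psi^+_{ij}\big\|^2 .\label{pos}
\end{align}
The inequality holds because, in a joint spectral representation, the matrix $\delta_{ik}-n_in_k$ has eigenvalues $1$, $1$ and $1-n^2$.

Now integrate $\psi_{\mu\nu}\psi^{\mu\nu}$ over space and average over time. The terms containing $\e^{\pm2i\Omega t}$ average to zero by the mean ergodic theorem, so
\begin{equation}
\lim_{T\to\infty}\frac1T\int_0^T\!dt\int d^3x\,dz\;\psi_{\mu\nu}\psi^{\mu\nu}=2\langle\psi^{+\mu\nu},\psi^+_{\mu\nu}\rangle .
\end{equation}
The left side vanishes by Eq.~(\ref{obs}). Equation (\ref{pos}) gives $\psi^+_{ij}=0$, and transversality then gives $\psi=0$.

\subsection{Case II: de Sitter Brane}

Time averaging is not available here. We show instead that Eq.~(\ref{obs}) forces $\psi$ to decay faster than Eq.~(\ref{lin}) allows. Set $k=1$ and $\gamma=-dt^2+\e^{2t}dx_idx_i$, and define the orthonormal components
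\[
\rho=\psi_{tt},\qquad j_i=\e^{-t}\psi_{ti},\qquad \pi_{ij}=\e^{-2t}\psi_{ij}.
\]
Norms refer to $L^2(d^3x\,dz)$, and the energy of a component $f$ is
\[
E[f]^2=\|\dot f\|^2+\e^{-2t}\|\partial_if\|^2+\langle f,Lf\rangle .
\]
Note that $\|f\|\leq E[f]$, since $L\geq2$. We call the perturbation localized if $\rho$, $j_i$, $\pi_{ij}$ and all their $x$-derivatives have finite energy at $t=0$, and evolve by Eq.~(\ref{lin}).

\paragraph{Boundedness.}
The functions $Y^0=\e^t$ and $Y^i=\e^tx^i$ obey $D_\mu D_\nu Y=-Y\gamma_{\mu\nu}$. Because $\psi$ is TT,
\[
\Box\big(\psi^{\mu\nu}\partial_\mu Y^a\partial_\nu Y^b\big)=\big[(\Box-2)\psi^{\mu\nu}\big]\partial_\mu Y^a\partial_\nu Y^b .
\]
These contractions are thus annihilated by $P=\partial_t^2+3\partial_t-\e^{-2t}\partial_i\partial_i+L$. With $u=\e^{2t}\rho$ and $u_i=-\e^tj_i$, they equal
\[
u,\qquad x^iu+u_i,\qquad x^ix^ju+x^iu_j+x^ju_i+\pi_{ij}.
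\]
It follows that
\begin{equation}\label{tri}
Pu=0,\qquad Pu_i=2\e^{-2t}\partial_iu,\qquad P\pi_{ij}=2\e^{-2t}(\partial_iu_j+\partial_ju_i+\delta_{ij}u).
\end{equation}
Multiplying $Pf$ by $\dot f$ and integrating gives $dE[f]/dt\leq\|Pf\|$. Apply this in turn to the three equations in (\ref{tri}) and to their $x$-derivatives. Each source is integrable in $t$, so all $x$-derivatives of $u$, $u_i$ and $\pi_{ij}$ have bounded norm for $t\geq0$.

\paragraph{Decay.}
Equation (\ref{obs}) and transversality give
\begin{equation}\label{dSc}
\|\rho\|^2+\|\pi\|^2=2\|j\|^2,\qquad \partial_t(\e^{4t}j_i)=\e^{3t}\partial_j\pi_{ij}.
\end{equation}
Suppose that $\|\pi\|=O(\e^{-bt})$ for every $b<\ell$, where $0\leq\ell\leq3$. This is true for $\ell=0$. The interpolation inequality $\|\partial\pi\|\leq\|\pi\|^{1-1/n}\|\partial^n\pi\|^{1/n}$, with $n$ large, gives the same estimate for $\|\partial\pi\|$.

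Integrating the second equation in (\ref{dSc}) yields $\|j\|=O(\e^{-bt})$ for every $b<\ell+1$. The first equation transfers this estimate to $\rho$ and $\pi$. After four steps, all components are $O(\e^{-bt})$ for every $b<4$. In particular,
\begin{equation}\label{fast}
\|u\|+\|u_i\|=O(\e^{-ct})\quad\text{for every }c<2 .
\end{equation}

\paragraph{Vanishing.}
We claim that a finite-energy solution of $Pf=0$ with the decay (\ref{fast}) is zero. For $N>4$, let $\Pi_N$ be the spectral projection onto
\[
-\partial_i\partial_i\leq N,\qquad 2+1/N\leq L\leq N .
\]
Then $w=\e^{3t/2}\Pi_Nf$ satisfies an ordinary differential equation with bounded operator coefficients,
\begin{equation}\label{ode}
\ddot w=\big(\tfrac94-L\big)w+\e^{-2t}\partial_i\partial_iw .
\end{equation}
On the range of $\Pi_N$ we have $\frac94-L\leq\omega_N^2$, where $\omega_N=(\frac14-\frac1N)^{1/2}<\frac12$. Without the last term, the propagator of Eq.~(\ref{ode}) is bounded by $C\e^{\omega_N|t|}$ in both time directions. The coefficient of the last term is integrable, so Gronwall's inequality gives
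\[
\|w(0)\|+\|\dot w(0)\|\leq C_N\,\e^{\omega_Nt}\big(\|w(t)\|+\|\dot w(t)\|\big).
\]
By Eq.~(\ref{fast}), $\|w\|=O(\e^{-ct})$ for every $c<\frac12$. The same holds for $\ddot w$ by Eq.~(\ref{ode}), and then for $\dot w$ by Taylor's formula on $[t,t+1]$. Choosing $\omega_N<c<\frac12$ and letting $t\to\infty$, we find $w=0$. By Eq.~(\ref{gap}), $L\geq2$ and $2$ is not an eigenvalue, so $\Pi_N\to1$ strongly. Hence $f=0$.

The claim gives $u=0$. Equation (\ref{tri}) then reads $Pu_i=0$, so the claim also gives $u_i=0$. Finally, Eq.~(\ref{dSc}) gives $\pi_{ij}=0$, and therefore $\psi=0$.

\subsection{Case III: Anti-de Sitter Brane}

Set $k=1$ and use global coordinates,
\[
\gamma=-(1+r^2)dt^2+\frac{dr^2}{1+r^2}+r^2(d\theta^2+\sin^2\theta\,d\varphi^2).
\]
We need one standard result \cite{Fronsdal,BF}. Let $m^2=\Delta(\Delta-3)$ with $\Delta>3$. The normalizable positive-frequency TT solutions of $(\Box+2)e_{\mu\nu}=m^2e_{\mu\nu}$ span the irreducible unitary lowest-weight module $D(\Delta,2)$ of $\mathfrak{so}(3,2)$. Their frequencies are $\Delta,\Delta+1,\dots$, and their orthonormal components fall off as $r^{-\Delta}$.

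We call the perturbation localized if it is a superposition of these modes,
\begin{equation}\label{AdSsum}
\psi=\sum_{n,\omega}v_n(z)\big[e_{n\omega}(x)+\text{c.c.}\big].
\end{equation}
Here the $v_n$ are real orthonormal eigenfunctions of $L$ with $m_n^2>0$, and $e_{n\omega}\propto\e^{-i\omega t}$ belongs to $D(\Delta_n,2)$. The components in the static orthonormal frame are required to converge in $L^2(\sqrt{-\gamma}\,d^3x\,dz)$, uniformly in $t$.

On $D(\Delta,2)$ consider the Hermitian form
\begin{equation}
B(e,\tilde e)=\int_0^{2\pi}\!dt\int d^3x\,\sqrt{-\gamma}\;\bar e^{\mu\nu}\tilde e_{\mu\nu}.
\end{equation}
It is invariant under $\mathfrak{so}(3,2)$. Indeed, the variation of the integrand along a Killing vector is a divergence, the integrand and the Killing vectors are $2\pi$-periodic in $t$, and the flux at large $r$ is $O(r^{3-2\Delta})$. An invariant Hermitian form on an irreducible lowest-weight module is unique up to a real factor. So $B$ is a multiple of the positive inner product.

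To find the sign, put $Z=\sqrt{1+r^2}\,\e^{it}$, $W=r\sin\theta\,\e^{i\varphi}$ and $\eta=Z\,dW-W\,dZ$. The functions $Z$ and $W$ are null, mutually orthogonal combinations of the embedding coordinates. Thus $\eta$ is a complex null Killing vector orthogonal to $dZ$ and $dW$, and $e_{\mu\nu}=Z^{-\Delta-2}\eta_\mu\eta_\nu$ is a TT mode of lowest frequency $\Delta$. For this mode,
\[
\bar e^{\mu\nu}e_{\mu\nu}=|Z|^{-2\Delta-4}(\bar\eta^\mu\eta_\mu)^2\geq0,
\]
and $\bar\eta^\mu\eta_\mu=2$ at $r=0$. Hence $B$ is positive definite.

Inserting Eq.~(\ref{AdSsum}) and using the orthogonality in $n$ and $\omega$, we obtain
\begin{equation}
\lim_{T\to\infty}\frac1T\int_0^T\!dt\int d^3x\,dz\,\sqrt{-\gamma}\;\psi_{\mu\nu}\psi^{\mu\nu}=\frac1\pi\sum_{n,\omega}B(e_{n\omega},e_{n\omega}).
\end{equation}
Equation (\ref{obs}) forces every $e_{n\omega}$ to vanish, which completes the proof.

\section{Nonperturbative rigidity}

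We now return to exact solutions with $X>0$. Let $\Sigma_{MN}$ be the trace-free extrinsic curvature of the level sets, so that $\Sigma_{MN}\Sigma^{MN}=s/a^2$. Call a solution \emph{isolated} if this scalar tends to zero along some sequence of points in each connected component of each level set. This is the case when the solution approaches a brane at large distance along it.

By Eq.~(\ref{key}), an isolated solution has $s=0$. Then $\Lambda$ is constant, $A$ and $\phi$ obey the background equations, and Eq.~(\ref{wave}) is homogeneous. Wherever the shear vanishes, Eq.~(\ref{evol}) gives
\begin{equation}\label{string}
ds^2=a^2(z)\big[\hat g_{\mu\nu}(x)dx^\mu dx^\nu+dz^2\big],\qquad \hat R_{\mu\nu}=3\epsilon k^2\hat g_{\mu\nu}.
\end{equation}
Every such metric is a solution, as in general relativity \cite{BP,CHR}. In particular, the zero mode extends to all orders whenever it does so in four-dimensional Einstein gravity. In the following situations there are no other solutions.

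\subsection{Static solutions}

Suppose there is a timelike, hypersurface-orthogonal Killing vector $\xi$ that preserves $\phi$. The local reflection $t\to-t$ preserves both the metric and $\phi$, so $\Sigma$ has no mixed time-space components in a static orthonormal frame. Then $\Sigma_{MN}\Sigma^{MN}$ is a sum of squares, and $s=0$ implies $\Sigma=0$. Thus:

\medskip
\noindent\emph{Every static isolated solution is locally of the form (\ref{string}).}
\medskip

\noindent No spherical symmetry or weak-field assumption is needed.

\subsection{Time-symmetric solutions}

Let $S$ be a spacelike hypersurface fixed pointwise by an isometry that preserves $\phi$ and reverses the unit normal $U$ of $S$. Then $n=\nabla\phi/\sqrt X$ is tangent to $S$. The reflection gives $\Sigma(U,e)=0$ on $S$ for every $e$ tangent to $S$. As before, $s=0$ implies that $\Sigma$ vanishes on $S$, and so do its tangential derivatives.

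It remains to examine $\nabla_U\Sigma$ on $S$. Its $(U,U)$ and $(e,\tilde e)$ components are odd under the reflection and vanish. Its $(U,n)$ component vanishes because $\Sigma(\cdot,n)\equiv0$ and $\Sigma|_S=0$. For $e\perp n$, the divergence condition (\ref{TT}) expresses the $(U,e)$ component through tangential derivatives, so it vanishes too.

The shear therefore has zero Cauchy data. On the given spacetime, Eq.~(\ref{wave}) with $\Lambda'=0$ is a linear homogeneous system for $\sigma$, with smooth coefficients and principal part $\hat g^{\mu\nu}\partial_\mu\partial_\nu+\partial_z^2$. The uniqueness theorem for such wave equations \cite{HE} gives:

\medskip
\noindent\emph{An isolated solution with a moment of time symmetry $S$ is locally of the form (\ref{string}) throughout the domain of dependence of $S$.}

\subsection{Bodies on the flat brane}

Finally, let a static star or black hole be present. We assume nothing about its interior or its coupling to $\phi$. Let $\mathcal E$ be a connected exterior region in which Eq.~(\ref{field}) holds and the solution is static and isolated, with $X>0$.

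We express the finite size of the body in the fifth dimension by assuming that some level set misses it. Precisely, one level set in $\mathcal E$ has the form $\mathbb R\times\mathcal S$, where $\mathcal S$ is complete, asymptotically flat and without boundary, and $|\xi|$ tends to a positive constant at its infinity.

By Section 5.1, $\mathcal E$ is covered by product charts of the form (\ref{string}). Asymptotic flatness of the chosen level set gives $\Lambda=0$ there, and hence on all of $\mathcal E$. In each chart $\xi$ is a $z$-independent static Killing vector of $\hat g$, with lapse $\mathcal N=|\xi|/a$.

On $\mathcal S$ we use Lichnerowicz's argument \cite{Lich}. The static vacuum equations make $\mathcal N$ harmonic, so it is constant by the maximum principle. The Ricci tensor of $\mathcal S$, which equals $\mathcal N^{-1}D_iD_j\mathcal N$, then vanishes. Since $\mathcal S$ is three-dimensional, $\hat g$ is flat on this level set.

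Consider the set of points of $\mathcal E$ near which $\hat g$ is flat and $\mathcal N$ is constant. It is open by definition, and nonempty because $\hat g$ and $\mathcal N$ do not depend on $z$. It is also closed. Static vacuum metrics and their lapse functions are analytic in suitable coordinates \cite{MzH}, so the two properties extend from any open subset of a connected product chart to the whole chart. The set is therefore all of $\mathcal E$:

\medskip
\noindent\emph{The exterior $\mathcal E$ is locally isometric to an unperturbed flat brane, and $|\xi|$ is a constant multiple of the warp factor.}
\medskip

\noindent In particular, there is no Newtonian potential along the brane, and $\mathcal E$ cannot end on a Killing horizon of $\xi$ where the warp factor is nonzero. The black string \cite{CHR} escapes this conclusion because it meets every level set.

\section{Conclusions and Discussions}

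We have analyzed scalar-field thick branes in Rastall gravity at first order, at second order and exactly. At first order the Rastall parameter leaves the tensor spectrum unchanged and removes the scalar tower. The linear stability bounds and the graviton resonance reported earlier are therefore not properties of Eq.~(\ref{field}).

The real difficulty of the model is nonlinear. The constraint $\tr\sigma^2=s(z)$ excludes localized packets of massive gravitons on all three types of brane, and it reduces static and time-symmetric isolated solutions to warped products. Once the background profile is fixed, the equations for an isolated solution contain no $\lambda$. Making $\lambda$ small thus does not bring the theory closer to general relativity, where the constraint is absent and the zero mode yields Newton's law \cite{RS,Csaki}. Reference \cite{ZYL} concluded that a viable flat brane needs $\lambda=0$. Under the assumptions of Section 5.3 this conclusion survives for a different reason: the massless graviton is localized, but a static body of finite size cannot source it.

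Our results have definite limits. They assume a single scalar with spacelike gradient, and no other matter in the region considered. On the anti-de Sitter brane, the second-order theorem covers the massive tensor tower but not the vector mode of Section 3.3. For general time-dependent configurations we have shown that no twice differentiable family of solutions through a brane is tangent to a localized massive wave packet. We have not shown that every exact solution with spatially decaying shear is a warped product, and this stronger statement remains open.

\end{document}
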